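\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arctanh}{arctanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\hat\delta}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\nall}[1]{\|#1\|_{\mathrm{all}}}
\newcommand{\nop}[1]{\|#1\|_{\mathrm{open}}}
\newcommand{\ncl}[1]{\|#1\|_{\mathrm{closed}}}

\title{Communicating Black Holes and the Boundary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Page curve of two braneworld black holes that share a bath from an upper bound on the number of boundary operators in the dual two-dimensional BCFT. We bound the von Neumann entropy directly, with no assumption of vacuum block dominance, no ensemble average and no continuation in the replica index. In the high temperature limit, the entropy of every unitary BCFT with large central charge $c$ is at most the gravitational answer minus an explicit term, of order $\sqrt c$ near the Page time, up to $O(\log c)$. It falls short of this value by at most $\log\cC+O(c^{1/3})$, where $\cC$ is the factor by which the boundary spectrum exceeds that of Einstein gravity. No input on OPE coefficients is needed.

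At finite temperature, given also a clustering condition and the black hole value of the free energy, we obtain the gravitational formula at order $c$ over an explicit range of times. For equal boundary conditions this holds all the way down to the Hawking-Page temperature.
\end{abstract}

\section{Introduction}

Karch-Randall braneworlds \cite{KR,Takayanagi} are among the few settings in which entanglement islands \cite{Islands} can be tested microscopically. When the bulk is three-dimensional, a black hole and its bath are described by a two-dimensional boundary conformal field theory (BCFT). One can then ask whether the Page curve given by the Ryu-Takayanagi (RT) formula \cite{RT} also follows from the field theory \cite{Rozali,SVW}.

Geng, L\"ust, Mishra and Wakeham \cite{GLMW} posed this question for two black holes with a common bath. Their system is the thermofield double (TFD) of a BCFT on a strip of width $L$, with boundary conditions $a$ and $b$, at inverse temperature $\beta$. Each copy is cut at a distance $\ell$ from $b$, and both are evolved for a time $t$. Set
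\begin{equation}
\Lambda=\frac{2\pi L}{\beta},\qquad \xi=\frac{2\pi \ell}{\beta},\qquad \tau=\frac{2\pi t}{\beta}.
\end{equation}
Dropping a common cutoff term, they found the entropy
\begin{equation}\label{eq:grav}
S_{\rm grav}=\min\left(S_b,\,S_\HM,\,S_a\right),
\end{equation}
\begin{equation*}
S_b=\frac c3\log\sinh\xi+2\log g_b,\quad S_\HM=\frac c3\log\cosh\tau,\quad
S_a=\frac c3\log\sinh(\Lambda-\xi)+2\log g_a,
\end{equation*}
where $\log g_{a,b}$ are the boundary entropies. Their field theory derivation needs the limit $\Lambda\to\infty$, vacuum dominance of twist correlators continued to replica index one, and an ansatz for the competition between the two boundaries. They left open which microscopic conditions justify these steps.

In this paper we give such conditions. The main one only counts states. Write $c=1+6Q^2$, parametrize weights above $(c-1)/24$ by $h=Q^2/4+P^2$, and let
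\begin{equation}
\rho_0(P)=4\sqrt2\,\sinh(\pi Q_+P)\sinh(\pi Q_-P),\qquad Q_\pm=Q\pm\sqrt{Q^2-4},
\end{equation}
be the Cardy density. Divide $P\ge0$ into the windows $J_k=[k/Q,(k+1)/Q)$. We define $\cC_b$ as the smallest number such that the Virasoro primaries living on the boundary $b$ satisfy
\begin{equation}\label{eq:count}
\#\{h<Q^2/4\}\le\cC_b,\qquad
\#\{P\in J_k\}\le \cC_b\Big(1+g_b^2\int_{J_k}\rho_0\,dP\Big)\quad\text{for all }k .
\end{equation}
It measures the excess of boundary operators over the vacuum and the black hole states of Einstein gravity. We take $c$ large with $\gamma_{a,b}=\frac6c\log g_{a,b}$ fixed.

Our first result concerns the limit $\Lambda\to\infty$ at fixed $\xi$ and $\tau$, taken before $c\to\infty$. (A cut near $a$ is covered by symmetry.) Define
\begin{equation}\label{eq:V}
x=\frac{\sinh^2\xi}{\sinh^2\xi+\cosh^2\tau},\qquad
V=-\frac c3\left[\frac{\log x}{1-x}+\frac{\log(1-x)}{x}\right],
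\end{equation}
\begin{equation}\label{eq:Sstar}
S_\star=\min(S_b,S_\HM)-\sqrt V\,\Phi\!\left(\frac{|S_b-S_\HM|}{\sqrt V}\right),\qquad
\Phi(z)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}-\frac z2\erfc\frac{z}{\sqrt2}.
\end{equation}

\medskip\noindent\textbf{Result I.} \emph{In this limit, the von Neumann entropy $S$ of any compact unitary BCFT obeys}
\begin{equation}\label{eq:I}
\boxed{\;-O(\log c)\;\le\;S_\star-S\;\le\;\log\cC_b+O(c^{1/3})\;}
\end{equation}
\emph{The implied constants depend only on $x$ and $\gamma_b$, uniformly on compact sets.}

\medskip
Thus $\log\cC_b=o(c)$ suffices for the RT formula before, at and after the Page time. If $\log\cC_b=o(\sqrt c)$, the next order is fixed as well. In every theory the entropy at the Page time lies below \eqref{eq:grav} by at least $\sqrt{V/2\pi}-O(\log c)$.

Our second result keeps $\Lambda$ finite. We consider a sequence of theories with $c\to\infty$ and assume:
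\begin{enumerate}
\item[(A1)] $\log\cC_a$ and $\log\cC_b$ are $o(c)$.
\item[(A2)] At the given temperature, the strip has $\log Z_{ab}=c\Lambda/12+\log(g_ag_b)+o(c)$.
\item[(A3)] For each of $a,b$, the normalized amplitude $\mathcal F(\xi)$ of a sphere with four holes of size $\sim e^{-\xi}$, defined in \eqref{eq:F4}, obeys $\lim_{\xi\to\infty}\limsup_{c\to\infty}c^{-1}\log\mathcal F(\xi)=0$.
\end{enumerate}
For $a=b$, (A2) will follow from (A1) at the temperatures we consider. Condition (A3) does involve OPE data, but it only says that small holes decouple. It holds for many decoupled copies of any fixed BCFT, and so does not single out holographic theories.

\medskip\noindent\textbf{Result II.} \emph{Let $\xi^*_{a,b}=\sqrt{\gamma_{a,b}^2+\pi^2/4}-\gamma_{a,b}$. Under (A1)--(A3), $S=S_{\rm grav}+o(c)$ whenever}
\begin{equation}\label{eq:range}
\Lambda>\xi_a^*+\xi_b^*\qquad\text{and}\qquad |\tau|<\max\left(\Lambda-\xi-\xi_a^*,\;\xi-\xi_b^*\right).
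\end{equation}
\emph{At these temperatures, $S\le\min(S_a,S_b)+o(c)$ for all times.}

\medskip
For $a=b$ the first inequality is exactly the black hole phase. The second contains $t=0$ for every cut. For tensionless branes it also contains the Page time of every cut more than $\beta/8$ from the middle of the strip. We do not obtain a matching lower bound at later times.

The remainder of the paper proceeds as follows. Sec.~\ref{sec:review} describes the closest earlier work and collects our tools. Sec.~\ref{sec:CFT} derives both results, starting with a single boundary. Sec.~\ref{sec:gravity} compares them with gravity, and Sec.~\ref{sec:conc} discusses what remains open.

\section{Review of previous work}\label{sec:review}

\subsection{Field theory derivations of the RT formula}

The standard argument \cite{Hartman}, adapted to BCFTs in \cite{SVW}, keeps one vacuum block in a correlator of twist operators and continues in the replica index. It places conditions on both the spectrum and the OPE coefficients of the replicated theory. The derivation of \cite{GHJ} covers RT transitions and branes, but averages over an ensemble with Gaussian OPE coefficients. The recent treatment in \cite{Lin} again assumes vacuum dominance. For the free energy, by contrast, a condition on the spectrum alone is known to suffice \cite{HKS}.

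The closest works to ours bound the vacuum mutual information of two balls by a thermal partition function. Ceyhan and Faulkner \cite{CF} obtained such a bound from nuclearity. Jia \cite{Jia} sharpened it by showing that the second sandwiched R\'enyi mutual information equals the logarithm of that partition function, and we use the BCFT version of this identity. Combined with \cite{HKS}, it shows that two intervals have no mutual information at order $c$ for cross ratios below $1/\cosh^2(\pi/2)\approx0.16$. It does not reach the RT transition at $1/2$, or determine the entropy on the other side. The reason is that the R\'enyi quantity has its own, earlier, transition. Our condition $\log\cC=o(c)$ is stronger than the sparseness of \cite{HKS}, and it is what allows us to pass this obstacle.

We also borrow the idea of fixed-area states \cite{FixedArea}, for which a CFT construction was discussed in \cite{Guo}. Using such states in gravity, \cite{MWW,DW} argued that RT transitions are rounded by terms of order $G^{-1/2}$. The form of \eqref{eq:Sstar} is theirs. What is new here is its derivation in a single BCFT, with an error controlled by the spectrum.

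The paper \cite{GLMW} also studied zero temperature and proposed a gap in the dimension of the boundary condition changing operator. That question was taken up in \cite{Gap}, and we do not return to it.

\subsection{Relative entropies}\label{sec:tools}

Let $D(\rho\|\sigma)=\Tr\rho(\log\rho-\log\sigma)$, let $\|\cdot\|_p$ be the Schatten norm, and set
\begin{equation}
\widetilde Q_\alpha(\rho\|\sigma)=\Tr\left(\sigma^{\frac{1-\alpha}{2\alpha}}\rho\,\sigma^{\frac{1-\alpha}{2\alpha}}\right)^\alpha .
\end{equation}
For $\alpha\ge\frac12$, the sandwiched R\'enyi divergence $(\alpha-1)^{-1}\log\widetilde Q_\alpha$ increases with $\alpha$ and decreases under restriction to a subregion. If it is finite for some $\alpha>1$, it tends to $D$ as $\alpha\to1$ \cite{Sandwiched}. In particular $D\le\log\widetilde Q_2$.

We need three further facts. First, for an ensemble of states $\rho$ with mean $\bar\rho$,
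\begin{equation}\label{eq:Donald}
\E\,D(\rho\|\sigma)=D(\bar\rho\|\sigma)+\E\,D(\rho\|\bar\rho).
\end{equation}
Second, for any three states and $\alpha>0$,
\begin{equation}\label{eq:triangle}
(\alpha-1)D(\omega\|\sigma)\le\log\widetilde Q_\alpha(\rho\|\sigma)+\alpha D(\omega\|\rho).
\end{equation}
This is the Gibbs inequality for $H=\alpha\log\rho+(1-\alpha)\log\sigma$, followed by the Golden-Thompson inequality in the form $\Tr e^H\le\widetilde Q_\alpha$ (see \cite{MO}). Third, Frenkel's formula \cite{Frenkel} states that
\begin{equation}\label{eq:Frenkel}
D(\omega\|\rho)=\int_0^\infty dz\,\Big[\Tr(\omega-e^z\rho)_++e^{-z}\Tr(\rho-e^z\omega)_+\Big].
\end{equation}

We work at the usual level of rigor of two-dimensional CFT. We take for granted the sewing of path integrals, the conformal Ward identities and the geometric form of single-interval modular Hamiltonians \cite{CT}. The bulk vacuum and the vacuum on each boundary are assumed unique. Density matrices are a convenient notation, and all the divergences and norms that we estimate are independent of the cutoff.

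\section{The CFT computation}\label{sec:CFT}

Let $A=A_L\cup A_R$ consist of the two segments adjacent to $b$, and let $\bar A$ be its complement. We first remove the boundary $a$ and then restore it.

\subsection{CFT with one boundary}\label{sec:one}

In this subsection we write $g=g_b$ and $\cC=\cC_b$. The TFD of two half-lines is conformally equivalent to the vacuum $\Omega$ of the open string Hilbert space $\mathcal H_{bb}$, and $\bar A$ becomes a single interval \cite{SVW}. Under the doubling trick, $A_R$ and $A_L$ become chiral intervals with endpoints $e^{\tau\pm\xi}$ and $-e^{-\tau\pm\xi}$. Their cross ratio is the $x$ of \eqref{eq:V}. A M\"obius map takes them to the arcs $|\theta|<\vartheta$ and $|\theta-\pi|<\vartheta$ of the unit circle, where
\begin{equation}
x=\sin^2\vartheta=\frac1{\cosh^2(s/2)} .
\end{equation}
Here $s$ is the hyperbolic distance between the geodesics that span the two arcs.

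\subsubsection{The difference of modular Hamiltonians}

We use two reference states. On $A$ we take the product $\sigma=\sigma_L\otimes\sigma_R$ of the reduced states of $\Omega$. On $\bar A$ we take the vacuum density matrix $\sigma'$ of the CFT without a boundary. Both $K=-\log\sigma$ and $K'=-\log\sigma'$ are a constant plus an integral of the stress tensor. The stress tensor has the same expectation value in $\Omega$ as in the reference states, so $\langle K\rangle=S_b$ and $\langle K'\rangle=S_\HM$. Hence
\begin{equation}
S=S_b-I,\qquad I=D(\Omega_A\|\sigma).
\end{equation}
Our main tool is the operator
\begin{equation}
\dd=K-K',\qquad \delta\equiv\langle\dd\rangle=S_b-S_\HM .
\end{equation}
A pure state $\psi$ has equal entropies on $A$ and $\bar A$, so
\begin{equation}\label{eq:sumrule}
D(\psi_A\|\sigma)=\langle\dd\rangle_\psi+D(\psi_{\bar A}\|\sigma')\ge\max\big(0,\langle\dd\rangle_\psi\big).
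\end{equation}

An arc with center $\theta_0$ and half-width $\vartheta_0$ contributes the weight $[\cos(\theta-\theta_0)-\cos\vartheta_0]/\sin\vartheta_0$ to its modular Hamiltonian. Therefore
\begin{equation}
\dd=\delta+\sum_nF_nL_n,\qquad F_n=\int d\theta\,F(\theta)e^{-in\theta},
\end{equation}
where $F$ equals these weights with alternating signs on the four arcs. The function $F$ is continuously differentiable. On each arc $F'''+F'=0$, and at the endpoints $F''$ jumps by $\pm2/\sin2\vartheta$ with alternating signs. For $n\ge2$ it follows that $F_n$ vanishes if $n$ is odd, and that $|F_n|=8|\sin n\vartheta|/[(n^3-n)\sin2\vartheta]$ if $n$ is even. This decay makes $\dd$ essentially self-adjoint \cite{CW}. Its vacuum variance is
\begin{equation}\label{eq:var}
\frac c{12}\sum_{n\ge2}(n^3-n)|F_n|^2=\frac{16c}{3\sin^22\vartheta}\sum_{n=2,4,\dots}\frac{\sin^2n\vartheta}{n^3-n}=V .
\end{equation}
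In the last step, partial fractions give $-\frac14[x\log x+(1-x)\log(1-x)]$ for the sum.

All connected vacuum correlators of the stress tensor are linear in $c$, so
\begin{equation}\label{eq:mgf}
\big\langle e^{\lambda(\dd-\delta)}\big\rangle=e^{c\,W(\lambda)},\qquad W(\lambda)=O(\lambda^2),
\end{equation}
with $W$ independent of the theory. We check below that $W$ is finite for $|\lambda|\le\frac12$. Thus $\dd-\delta$ is distributed as a sum of $\lfloor c\rfloor$ independent copies of the same variable at central charge $c/\lfloor c\rfloor\in[1,2)$. For such a sum, the mean of any 1-Lipschitz function differs from its Gaussian value by at most the third absolute moment of one summand divided by its variance \cite{Goldstein}. This ratio is $O(1)$. Writing $z_+=\max(z,0)$, we obtain
\begin{equation}\label{eq:CLT}
\langle\dd_+\rangle=\delta_++\sqrt V\,\Phi\big(|\delta|/\sqrt V\big)+O(1)=S_b-S_\star+O(1).
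\end{equation}
Our task is therefore to compare $I$ with $\langle\dd_+\rangle$.

\subsubsection{An upper bound on the entropy}

Measure $\dd$ with resolution $w\ge1$. The outcome $y$ leaves the unnormalized state
\begin{equation}\label{eq:filter}
\psi_y=e^{-(\dd-y)^2/4w^2}\,\Omega=\frac w{\sqrt\pi}\int du\;e^{-w^2u^2-iuy}\,e^{iu\dd}\,\Omega .
\end{equation}
It occurs with probability density $\|\psi_y\|^2/(\sqrt{2\pi}\,w)$, which is that of $\dd$ plus an independent Gaussian of variance $w^2$. We write $\hat\psi_y$ for the normalized state and $\E_y$ for the average over outcomes.

This measurement barely changes $I$. The state after it has two decompositions,
\begin{equation}
\bar\Omega=\E_y\,|\hat\psi_y\rangle\langle\hat\psi_y|=\E_u\,e^{iu\dd}|\Omega\rangle\langle\Omega|e^{-iu\dd},
\end{equation}
where $u$ is Gaussian with variance $1/4w^2$. Indeed, both multiply the matrix element of $|\Omega\rangle\langle\Omega|$ between eigenvalues $\delta_1$ and $\delta_2$ by $e^{-(\delta_1-\delta_2)^2/8w^2}$. This factor is also the overlap of two oscillator coherent states with amplitudes $(\delta_j-\delta)/2w$. So $\bar\Omega$ has the same nonzero spectrum as a mixture of coherent states with mean occupation number $V/4w^2$, and
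\begin{equation}
S(\bar\Omega)\le1+\log(1+V/4w^2)=O(\log c).
\end{equation}

Apply \eqref{eq:Donald} on $A$ to both decompositions. In each case the last term lies between $0$ and $S(\bar\Omega)$, by monotonicity of $D$. Every member of the second ensemble has relative entropy $I$, because $e^{iu\dd}$ acts on $A$ by conjugation with $\sigma^{-iu}$. Hence
\begin{equation}\label{eq:average}
I=\E_y\,D(\hat\psi_{y,A}\|\sigma)+O(\log c).
\end{equation}
The expectation value of $\dd$ in $\hat\psi_y$ is the conditional mean of $\dd$ given $y$. Its root mean square error is at most $w$. Taking $w=1$ and using \eqref{eq:sumrule}, we find
\begin{equation}\label{eq:lowerI}
I\ge\langle\dd_+\rangle-O(\log c).
\end{equation}
Nothing about the spectrum has been used so far.

\subsubsection{Three norms}

For the opposite inequality we bound $\widetilde Q_2$ in the states $\psi_y$. Regard a vector $\psi$ as a matrix $M$ from $\bar A$ to $A$, so that $\psi_A=MM^\dagger$ and $e^{\lambda\dd}$ acts as $M\to\sigma^{-\lambda}M\sigma'^{\lambda}$. Put $N=\sigma^{-1/4}M$.

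Hilbert-Schmidt operators on $A$ are vectors in $\mathcal H_{bb}\otimes\mathcal H_{bb}$, with $\sigma^{1/2}$ corresponding to the vacuum. Those on $\bar A$ are vectors in the closed string Hilbert space, with $\sigma'^{1/2}$ corresponding to the vacuum. Let $\Pi$ and $\Pi'$ project onto the Virasoro vacuum modules in these two spaces. We define
\begin{equation}
\nall{\psi}^4=\|NN^\dagger\|_2^2,\qquad
\nop{\psi}^4=\|\Pi(NN^\dagger)\|_2^2,\qquad
\ncl{\psi}^4=\|\Pi'(N^\dagger N)\|_2^2 .
\end{equation}
For normalized $\psi$, the first of these is $\widetilde Q_2(\psi_A\|\sigma)$.

The key observation is that $\Pi$ and $\Pi'$ are completely positive. The algebra generated by the stress tensor in $A$ is invariant under the modular flow of $\sigma$, since that flow is geometric. By Takesaki's theorem \cite{Takesaki} there is a $\sigma$-preserving conditional expectation $\mathcal E$ onto it. It commutes with the modular flow and satisfies $\Pi(\sigma^{1/4}O\sigma^{1/4})=\sigma^{1/4}\mathcal E(O)\sigma^{1/4}$. The same holds on $\bar A$.

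Given two vectors, the $2\times2$ matrix with entries $X_{jk}=\Pi(N_jN_k^\dagger)$ is therefore positive. So $X_{12}=X_{11}^{1/2}CX_{22}^{1/2}$ for a contraction $C$, and H\"older's inequality gives
\begin{equation}\label{eq:CS}
\|\Pi(N_1N_2^\dagger)\|_2\le\nop{\psi_1}\nop{\psi_2}.
\end{equation}
The same argument applies in the other two cases. It follows that all three quantities obey the triangle inequality. All three are also invariant under $e^{iu\dd}$.

We now evaluate them. The factor $\sigma^{-1/4}$ removes a quarter of the modular rotation around each of $A_L,A_R$ from the path integral that prepares $\Omega$. What remains of the doubled surface is conformally the rectangle $|p|\le s/2$, $|\varphi|\le\pi/2$. Its sides $p=\pm s/2$ carry the indices of $A$, its sides $\varphi=\pm\pi/2$ carry those of $\bar A$, and the physical boundary is at $\varphi=0$. Thus $NN^\dagger$ is the strip propagator $e^{-sL_0}$, as in \cite{Jia}. With $\zeta(z)=\prod_{n\ge2}(1-e^{-nz})^{-1}$ and the vacuum character $\chi_0(z)=e^{cz/24}\zeta(z)$, we have
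\begin{equation}\label{eq:vacnorms}
\nall{\Omega}^4=\Tr_{\mathcal H_{bb}}e^{-2sL_0},\quad
\nop{\Omega}^4=\zeta(2s),\quad
\ncl{\Omega}^4=g^2e^{-cs/12}\chi_0(2\pi^2/s).
\end{equation}

Similarly, $\sigma'^{-1/4}\Omega_{\bar A}\sigma'^{-1/4}$ is the path integral between the physical boundary and the circle whose diameter is $\bar A$. It is the closed string state $Y_b(s')$, where
\begin{equation}\label{eq:Y}
Y_b(z)=g_b^{-1}e^{-z(L_0+\bar L_0)}|b\rangle,\qquad \sinh s'=\frac{1}{\sinh (s/2)} .
\end{equation}
The vector $e^{-\dd/4}\Omega$ has $N=M\sigma'^{-1/4}$, and therefore $N^\dagger N=Y_b(s')$. Keeping the vacuum Ishibashi state gives
\begin{equation}\label{eq:closedvac}
\ncl{e^{-\dd/4}\Omega}^4=\zeta(4s')=O(1).
\end{equation}
H\"older's inequality also gives $\langle e^{\dd/2}\rangle\le\nall{\Omega}^2$ and $\langle e^{-\dd/2}\rangle\le\|Y_b(s')\|_2$. This is the finiteness promised after \eqref{eq:mgf}.

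\subsubsection{Counting boundary operators}

We next show that the count \eqref{eq:count} controls the first norm in terms of the third. Let
\begin{equation}
\phi=\int_{-U}^{U}du\;m(u)\,e^{iu\dd}\,\Omega,\qquad\int|m(u)|\,du\le1 .
\end{equation}
We claim that
\begin{equation}\label{eq:key}
\nall{\phi}^4\le\cC\,c^{6}\,e^{O(1+U)}\left(1+\ncl{\phi}^4\right).
\end{equation}

Let $N_u$ be the matrix associated with $e^{iu\dd}\Omega$. It differs from $N_0$ by a modular flow on each side of the rectangle. These four flows are the boundary values of the single vector field
\begin{equation}
v=\frac{2\pi}{\sinh(s/2)}\Big[\sin\varphi\,\big(\cosh\tfrac s2-\cosh p\big)\,\partial_p+\cos\varphi\,\sinh p\;\partial_\varphi\Big].
\end{equation}
So $N_u$ is the path integral on the same rectangle, with its complex structure deformed by the flow of $v$ for a time $u$. One finds
\begin{equation}
\partial_pv^p-\partial_\varphi v^\varphi=0,\qquad \partial_\varphi v^p+\partial_pv^\varphi=2\pi\coth(s/2)\cos\varphi .
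\end{equation}
The flow is thus conformal at the corners, and for $|u|\le U$ its quasiconformal dilatation is at most $e^{2\pi U\coth(s/2)}$.

Four such rectangles glue into a torus, the double of an annulus. Call its open channel inverse temperature $\beta_o(\mathbf u)$, where $\mathbf u=(u_1,\dots,u_4)$. This is a complex number. Its hyperbolic distance from $\beta_o(0)=2s$ in the right half-plane is at most the logarithm of the dilatation. Hence
\begin{equation}\label{eq:B}
|\beta_o|\le B,\qquad\operatorname{Re}\beta_o\ge1/B,\qquad B=\max\left(2s,\tfrac1{2s}\right)e^{2\pi U\coth(s/2)} .
\end{equation}
The deformation couples only to the stress tensor, so the Ward identity gives
\begin{equation}\label{eq:Ward}
\Tr N_{u_1}N_{u_2}^\dagger N_{u_3}N_{u_4}^\dagger=\mathcal N(\mathbf u)\sum_h\chi_h\big(\beta_o(\mathbf u)\big).
\end{equation}
The sum runs over boundary primaries. The anomaly factor $\mathcal N$ depends only on $c$ and the geometry, and the identity holds module by module in either channel.\footnote{For smooth deformations, the action of annuli on unitary Virasoro modules is constructed in \cite{HT}. Our gluing maps are piecewise analytic and continuously differentiable, and we use the Ward identity for them in the customary way.}

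We never need to compute $\mathcal N$. The vacuum term of \eqref{eq:Ward} is the inner product of $\Pi(N_{u_4}N_{u_3}^\dagger)$ with $\Pi(N_{u_1}N_{u_2}^\dagger)$. By \eqref{eq:CS} and \eqref{eq:vacnorms},
\begin{equation}\label{eq:anomaly}
|\mathcal N(\mathbf u)\,\chi_0(\beta_o)|\le\zeta(2s)\qquad\text{for all real }\mathbf u .
\end{equation}
The contribution of a primary of weight $h>0$ to $\nall{\phi}^4$ is
\begin{equation}
q_h=\int d^4u\;m(u_1)\bar m(u_2)m(u_3)\bar m(u_4)\;\mathcal N\chi_0(\beta_o)\,\frac{e^{-\beta_oh}}{1-e^{-\beta_o}} .
\end{equation}
We write it as $q(P)$ when $h=Q^2/4+P^2$. It has three properties.
\begin{enumerate}
\item[(i)] \emph{Positivity.} The strip $N_{u_1}N_{u_2}^\dagger$ is an operator built from Virasoro generators. It acts on every unitary module, whether or not that module occurs in the spectrum. Integrating it against $m(u_1)\bar m(u_2)$ gives an operator $X$, and $q_h=\Tr_hX^\dagger X\ge0$.
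\item[(ii)] \emph{Growth.} Let $A_0=(1+B)\zeta(2s)$. By \eqref{eq:B} and \eqref{eq:anomaly}, $q_h\le A_0e^{-h/B}$, and the vacuum contributes at most $A_0$. Moreover $q(P)$ is entire, with $|q(P)|\le A_0e^{B|P|^2}$.
\item[(iii)] \emph{Modular transformation.} The closed channel vacuum term of \eqref{eq:Ward} is $\mathcal Ng^2\chi_0(4\pi^2/\beta_o)$. The density $\rho_0$ expands this character in open channel characters \cite{ZZ}, so
\begin{equation}
g^2\int_0^\infty\rho_0(P)\,q(P)\,dP=\ncl{\phi}^4 .
\end{equation}
\end{enumerate}

The count \eqref{eq:count} now gives
\begin{equation}\label{eq:threesums}
\nall{\phi}^4\le\cC\Big[A_0+\sum_k\sup_{J_k}q+g^2\sum_k\sup_{J_k}q\int_{J_k}\rho_0\Big].
\end{equation}
By (ii), the first two terms are $O(B^2Q)$. Since $\rho_0\le\sqrt2e^{2\pi QP}$ and $g^2=e^{O(Q^2)}$, the windows beyond a suitable $P_1=O(BQ)$ add at most $A_0$ to the third.

In the remaining windows we replace the supremum by an average. Let $R$ be the Taylor polynomial of $q$ of degree $n$ about $P=0$. Cauchy's estimate on the circle $|P|=2P_1$ gives
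\begin{equation}
|q-R|\le\varepsilon\equiv A_0e^{4BP_1^2}\,2^{-n}\qquad\text{on }[0,P_1].
\end{equation}
We can choose $n=O(B^3c)$ such that $n^6g^2\varepsilon\int_0^{P_1}\rho_0\le1$.

On a window $J$, Markov's inequality for polynomials reads $\sup|R'|\le2n^2\sup|R|/|J|$. So $|R|$ is at least half its maximum on a subinterval $J'$ of length $|J|/4n^2$. The ratio $\rho_0/P^2$ varies by at most a factor $e^{2\pi}$ across $J$, and $\int_{J'}P^2\ge(|J'|/|J|)^3\int_JP^2$. Therefore
\begin{equation}
\sup_J|R|\int_J\rho_0\le2e^{2\pi}(4n^2)^3\int_J\rho_0\,|R| .
\end{equation}
By (i), $|R|\le q+\varepsilon$. Summing over windows and using (iii), the third term of \eqref{eq:threesums} is $O(n^6)(1+\ncl{\phi}^4)$. This proves \eqref{eq:key}.

\subsubsection{A lower bound on the entropy}

The filtered states have small closed norm. Completing the square in \eqref{eq:filter},
\begin{equation}
\psi_y=e^{y/4+w^2/16}\;e^{-(\dd-y-w^2/2)^2/4w^2}\;e^{-\dd/4}\,\Omega .
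\end{equation}
The middle factor is a superposition of the isometries $e^{iu\dd}$, with total absolute weight one. The triangle inequality and \eqref{eq:closedvac} then give
\begin{equation}\label{eq:closedfilter}
\ncl{\psi_y}^4\le\zeta(4s')\,e^{y+w^2/4}.
\end{equation}

Let $\phi$ be the integral in \eqref{eq:filter} truncated to $|u|\le U$. In each norm, $\psi_y-\phi$ is at most $e^{-w^2U^2}$ times the norm of $\Omega$. From \eqref{eq:vacnorms} we have $\ncl{\Omega}^4=e^{O(c)}$. Applying \eqref{eq:key} to $\Omega$ itself, with $U=0$, gives $\nall{\Omega}^4\le\cC e^{O(c)}$.

Choose $w=c^{1/6}$, and let $U$ be a large enough multiple of $c^{1/3}$. Then $\nall{\psi_y-\phi}\le\cC^{1/4}$ and $\ncl{\psi_y-\phi}\le1$. Combining \eqref{eq:key} and \eqref{eq:closedfilter}, we obtain
\begin{equation}\label{eq:filtered}
\nall{\psi_y}^4\le\cC\,e^{O(c^{1/3})}\left(1+e^{y}\right)\qquad\text{for all real }y .
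\end{equation}
The two terms correspond to the two RT surfaces, and they exchange dominance at $y=0$.

Finally, insert $D\le\log\widetilde Q_2$ in \eqref{eq:average}:
\begin{equation}
I\le\E_y\log\nall{\psi_y}^4-2\,\E_y\log\|\psi_y\|^2+O(\log c).
\end{equation}
A Gaussian maximizes the differential entropy at given variance, so the second term is at most $1+\log(1+V/w^2)$. Also $\E_y\log(1+e^y)\le\langle\dd_+\rangle+w+\log2$. Hence
\begin{equation}\label{eq:upperI}
I\le\langle\dd_+\rangle+\log\cC+O(c^{1/3}).
\end{equation}
Equations \eqref{eq:CLT}, \eqref{eq:lowerI} and \eqref{eq:upperI} establish \eqref{eq:I} for a single boundary.

\subsection{CFT with two boundaries}\label{sec:two}

Let $\omega$ be the TFD of the strip and $E$ its mean energy per copy. The energy density in a thermal state of the strip is uniform. The operator $K$ integrates this density against a bounded weight, so
\begin{equation}\label{eq:Stwo}
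S=S_b-D(\omega_A\|\sigma)+O\Big(\frac EL-\frac{\pi c}{6\beta^2}\Big).
\end{equation}
We will show that $\omega_A$ is close to $\Omega_A$ in relative entropy, and then use \eqref{eq:triangle} to compare $D(\omega_A\|\sigma)$ with $I$.

\subsubsection{The effect of the second boundary}

Pick $\xi'$ with $\xi+|\tau|<\xi'<\Lambda$, and let $A'$ be the region cut at $\xi'$ at time zero. Then $A$ lies in the domain of dependence of $A'$, so
\begin{equation}\label{eq:eta}
D(\omega_A\|\Omega_A)\le\eta\equiv D(\omega_{A'}\|\Omega_{A'}).
\end{equation}
In the rest of this subsection, $M$ and $\sigma'$ refer to the cut $A'$.

Split the annulus that prepares $\omega_{A'}$ along the circle through the two cut points. The inside consists of the half-annuli $\widetilde N=M\sigma'^{-1/4}$ and $\widetilde N^\dagger$, with $\widetilde N^\dagger\widetilde N=Y_b(\xi')$. The outside is the closed string state $Y_a(\Lambda-\xi')$, defined as in \eqref{eq:Y}. Replacing it by the vacuum $\sigma'^{1/2}$ removes the boundary $a$. Thus
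\begin{equation}
\omega_{A'}=\frac{\widetilde N\,Y_a(\Lambda-\xi')\,\widetilde N^\dagger}{\mathcal Z},\qquad
\Omega_{A'}=\widetilde N\sigma'^{1/2}\widetilde N^\dagger,
\end{equation}
where $\mathcal Z=\Tr Y_a(\Lambda-\xi')Y_b(\xi')=e^{-c\Lambda/12}Z_{ab}/g_ag_b$.

For an operator $0\le O\le1$ in $A'$, put $H=\widetilde N^\dagger O\widetilde N$ and $G(z)=\Tr Y_a(z)H$. Then $\omega(O)=G(\Lambda-\xi')/\mathcal Z$. The function $G$ is analytic for $\operatorname{Re}z>0$. Since $0\le H\le Y_b(\xi')$,
\begin{equation}\label{eq:G1}
|G(z)|\le\|Y_a(\operatorname{Re}z)\|_2\,\|Y_b(\xi')\|_2 .
\end{equation}

For large real $z$ there is a second bound. Define
\begin{equation}\label{eq:F4}
\mathcal F_a(z)=\big\|\sigma'^{-1/8}Y_a(z)\sigma'^{-1/8}\big\|_4^4 .
\end{equation}
This is the normalized partition function of a sphere with four holes carrying the boundary condition $a$. It is also $\widetilde Q_4$ between the states of a centered interval with and without the boundary $a$. Increasing $z$ shrinks that interval, so $\mathcal F_a$ decreases, and at fixed $c$ it tends to one. The three-lines theorem gives $\|\sigma'^{1/8}H\sigma'^{1/8}\|_{4/3}^2\le\|H\|_2\,\|\sigma'^{1/4}H\sigma'^{1/4}\|_1$, and the last factor equals $\Omega(O)$. By H\"older's inequality,
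\begin{equation}\label{eq:G2}
|G(z)|\le\mathcal F_a(z)^{1/4}\,\|Y_b(\xi')\|_2^{1/2}\;\Omega(O)^{1/2}.
\end{equation}
We apply these bounds to the projector $O_z$ onto the positive part of $\omega_{A'}-e^z\Omega_{A'}$. It satisfies
\begin{equation}\label{eq:test}
\Omega(O_z)\le e^{-z},\qquad\Tr(\omega_{A'}-e^z\Omega_{A'})_+\le\omega(O_z).
\end{equation}

\subsubsection{The high temperature limit}

Let $\Lambda\to\infty$ at fixed $c$ and $\xi'$. Then $Y_a\to\sigma'^{1/2}$ in Hilbert-Schmidt norm, so $\omega_{A'}\to\Omega_{A'}$ in trace norm. The integrand of \eqref{eq:Frenkel} therefore tends to zero. By \eqref{eq:G2} and \eqref{eq:test} it is bounded by a constant times $e^{-z/2}$, so $\eta\to0$.

Now use \eqref{eq:triangle} with $\rho=\Omega_A$. It confines all limit points of $D(\omega_A\|\sigma)$ between the R\'enyi divergences of $\Omega_A$ with $\alpha<1$ and with $\alpha>1$. These converge to $I$ as $\alpha\to1$, because $\nall{\Omega}$ is finite. The last term of \eqref{eq:Stwo} also vanishes in the limit. So $S$ tends to its one-boundary value, which proves Result I.

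\subsubsection{Finite temperature}

Assume (A1)--(A3) and \eqref{eq:range}. Exchanging $a\leftrightarrow b$ and $A\leftrightarrow\bar A$ if necessary, we may suppose that $|\tau|<\Lambda-\xi-\xi_a^*$. We can then choose
\begin{equation}
\max(\xi+|\tau|,\,\xi_b^*)<\xi'<\Lambda-\xi_a^* .
\end{equation}

\paragraph{Thermodynamics.} The norm $\|Y_b(z)\|_2^2$ is $g_b^{-2}e^{-cz/6}$ times an annulus partition function with $\beta_o=\pi^2/z$. Equation \eqref{eq:key} with $U=0$ therefore gives
\begin{equation}\label{eq:Ynorm}
1\le\|Y_b(z)\|_2^2\le e^{o(c)}\left(1+\exp\Big[\frac c{24}\Big(\frac{\pi^2}z-4z-8\gamma_b\Big)\Big]\right).
\end{equation}
The right side is $e^{o(c)}$ for $z\ge\xi_b^*$, and likewise for $a$. For $a=b$ this proves (A2).

In general, the Cauchy-Schwarz inequality gives $\mathcal Z\le e^{o(c)}$ at all nearby temperatures, and (A2) says that this bound is saturated at ours. Since $\log Z_{ab}$ is convex in $\beta$, its derivative agrees with that of the bound up to $o(c)$. So the last term of \eqref{eq:Stwo} is $o(c)$. Positivity of $D$ then gives $S\le S_b+o(c)$ at all times, and the same argument on $\bar A$ gives $S\le S_a+o(c)$.

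\paragraph{Closeness of the two states.} Fix $z_0$ and a large $z_1$ with $\xi_a^*<z_0<\Lambda-\xi'<z_1$. Set $\epsilon c=\frac12\log\mathcal F_a(z_1)$. By \eqref{eq:G1} and \eqref{eq:Ynorm}, $|G|\le e^{o(c)}$ on the half-plane $\operatorname{Re}z\ge z_0$. By \eqref{eq:G2}, $|G|\le e^{o(c)}[e^{\epsilon c}\Omega(O)]^{1/2}$ on the ray $[z_1,\infty)$.

Apply the maximum principle to $\log|G|$ in the half-plane slit along this ray. Let $\kappa>0$ be the harmonic measure of the ray seen from $\Lambda-\xi'$, which does not depend on $c$. Using (A2) for $\mathcal Z$, we find, uniformly in $O$,
\begin{equation}
\omega(O)\le e^{o(c)}\big[e^{\epsilon c}\,\Omega(O)\big]^{\kappa/2}.
\end{equation}
Together with \eqref{eq:Frenkel} and \eqref{eq:test}, this gives
\begin{equation}
\eta\le1+\int_0^\infty dz\,\min\Big(1,\;e^{o(c)+\kappa(\epsilon c-z)/2}\Big)\le\epsilon c+o(c).
\end{equation}
By (A3), $\limsup_c\epsilon$ becomes arbitrarily small as $z_1$ grows. Hence $\eta=o(c)$.

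\paragraph{R\'enyi divergences near $\alpha=1$.} We return to the cut $A$, and claim that for fixed $\alpha$ close to one,
\begin{equation}\label{eq:Renyi}
\log\widetilde Q_\alpha(\Omega_A\|\sigma)\le(\alpha-1)\,\delta_++O\big((\alpha-1)^2c\big)+o(c).
\end{equation}

For $\alpha=1/(1+\lambda)<1$, H\"older's inequality gives
\begin{equation}
\widetilde Q_\alpha^{1/2\alpha}=\|\sigma^{\lambda/2}M\|_{2\alpha}\le\|\sigma^{\lambda/2}M\sigma'^{-\lambda/2}\|_2=\langle e^{-\lambda\dd}\rangle^{1/2}.
\end{equation}
If $\delta>0$, the claim follows from \eqref{eq:mgf}. If $\delta\le0$, it follows from $\widetilde Q_\alpha\le1$.

For $\alpha>1$, put $\nu=2(\alpha-1)/\alpha$ and assume $\nu\le\frac14$. Then $\widetilde Q_\alpha^{1/2\alpha}=\|\sigma^{-\nu/4}M\|_{2\alpha}$. This is a norm on vectors, and by the three-lines theorem it is at most $\|\psi\|^{1-\nu}\nall{\psi}^\nu$. Since $\Omega=(2\sqrt\pi w)^{-1}\int\psi_y\,dy$,
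\begin{equation}\label{eq:interp}
\widetilde Q_\alpha^{1/2\alpha}\le\frac1{2\sqrt\pi w}\int dy\;\|\psi_y\|^{1-\nu}\nall{\psi_y}^\nu .
\end{equation}
Use $e^{-z^2/2w^2}\le e^{\lambda z+\lambda^2w^2/2}$ and \eqref{eq:mgf}, with $\lambda=2\nu\operatorname{sgn}(y-\delta)$. This gives $\|\psi_y\|\le e^{-\nu|y-\delta|+O(\nu^2c)}$. From \eqref{eq:filtered} and (A1), $\nall{\psi_y}\le e^{o(c)+\delta_+/4+|y-\delta|/4}$. The integral in \eqref{eq:interp} thus converges, and is at most $e^{\nu\delta_+/4+O(\nu^2c)+o(c)}$. Raising to the power $2\alpha$ proves \eqref{eq:Renyi}.

\paragraph{The entropy.} Insert \eqref{eq:Renyi} and $\eta=o(c)$ in \eqref{eq:triangle}, for $\alpha$ on both sides of one. Letting $c\to\infty$ and then $\alpha\to1$, we get $D(\omega_A\|\sigma)=\delta_++o(c)$. By \eqref{eq:Stwo},
\begin{equation}
S=\min(S_b,S_\HM)+o(c).
\end{equation}
It remains to check that $S_a$ is not smaller. The definition of $\xi_a^*$ is equivalent to $\gamma_a=\pi^2/8\xi_a^*-\xi_a^*/2$. Using $\sinh z\ge\frac z2e^{z/2}$,
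\begin{equation}
\frac{e^{\gamma_a}\sinh(\Lambda-\xi)}{\cosh\tau}\ge e^{\gamma_a}\sinh\xi_a^*\ge\frac{\xi_a^*}2\,e^{\pi^2/8\xi_a^*}\ge\frac{e\pi^2}{16}>1 .
\end{equation}
So $S_a>S_\HM$, and $S=S_{\rm grav}+o(c)$. This proves Result II.

The Page time for the island on $b$ satisfies $\cosh\tau=e^{\gamma_b}\sinh\xi$, and hence $\tau<\xi+\gamma_b$. It lies in the range \eqref{eq:range} whenever $\Lambda-2\xi>\gamma_b+\xi_a^*$. At zero tension this is the condition $L/2-\ell>\beta/8$ quoted in the introduction.

\section{The gravitational computation}\label{sec:gravity}

We now compare with the bulk, where $c=3/2G$ and a brane of tension $T$ has $\gamma=\arctanh T$ \cite{Takayanagi}. This section is semiclassical, and nothing in Sec.~\ref{sec:CFT} depends on it.

\subsection{Extremal surfaces and their fluctuations}

The terms of \eqref{eq:grav} come from geodesics that end on brane $b$, cross the black hole interior \cite{HM}, or end on brane $a$. They were computed in \cite{GLMW}, in variables related to ours by $r=r_Ie^\xi$ and $r_O=r_Ie^\Lambda$.

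To reproduce the $\sqrt c$ term we include boundary gravitons. With one brane, these are reparametrizations $\theta\to\theta+\epsilon(\theta)$ of the doubled circle. A geodesic ending on the brane has length $\gamma_b$ plus half the distance from its endpoint to the mirror image of that point. The cutoff factors cancel between the two competing surfaces, leaving
\begin{equation}
\frac{\mathrm{Area}_b-\mathrm{Area}_\HM}{4G}=2\log g_b+\frac c6\log\frac{d_{12}\,d_{34}}{d_{23}\,d_{41}},\qquad d_{ij}=\Big|\sin\frac{\theta_i-\theta_j}2\Big| .
\end{equation}
Here the $\theta_j$ are the images of the points $-\vartheta,\vartheta,\pi-\vartheta,\pi+\vartheta$. To first order in $\epsilon$, the right side is
\begin{equation}
\delta+\frac{c}{6\sin2\vartheta}\sum_{j=1}^4(-1)^j\epsilon(\theta_j).
\end{equation}
The stress tensor is $-\frac c{12}(\epsilon'''+\epsilon')$ at this order. The modes with $n\ge2$ therefore have vacuum variance $12/[c(n^3-n)]$, and the variance of the area difference is exactly the sum \eqref{eq:var}.

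So $\dd$ is the difference of the two areas in units of $4G$, and the $\psi_y$ are states in which this difference is fixed. The prescription of \cite{MWW,DW} is to average the smaller area over such fluctuations, which gives $S_\star$. At zero tension, for example, the Page time has $x=\frac12$ and the deficit is $\sqrt{2c\log2/3\pi}$.

\subsection{The spectrum and the Hawking-Page transition}

For $a=b$ there are two classical saddles \cite{Takayanagi}. Thermal AdS with a connected brane has $\log Z=\pi^2c/12\Lambda$. The BTZ black hole with two branes has $\log Z=c\Lambda/12+2\log g_b$. They exchange dominance at $\Lambda=2\xi_b^*$, which is the threshold in \eqref{eq:range}.

Including boundary gravitons, their sum is $\chi_0(\beta_o)+g_b^2\chi_0(4\pi^2/\beta_o)$. This has non-negative spectral density in both channels. In the open channel it consists of the vacuum and the density $g_b^2\rho_0$, which is the reference spectrum in \eqref{eq:count}.

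A gas of finitely many weakly coupled bulk fields has entropy $O(c^{2/3})$ at energies of order $c$. We therefore expect (A1) to hold for Einstein gravity with such fields, provided the branes do not source them classically. When the branes do source them, the entropy in the connected phase is itself expected to differ from $S_\HM$ \cite{SVW}.

\section{Conclusions and future directions}\label{sec:conc}

We have derived the entropy of two communicating black holes from a count of boundary operators. At high temperature the count is the only input, and the result extends the formula of \cite{GLMW} to order $\sqrt c$. At finite temperature, two further conditions give the formula at order $c$ in the range \eqref{eq:range}. The argument rests on the positivity of the projections onto the two vacuum modules. This lets a single two-replica quantity, evaluated at fixed area difference, control the von Neumann entropy on both sides of the transition.

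We know of no explicit family of BCFTs with $\log\cC=o(c)$, just as no explicit dual of three-dimensional Einstein gravity is known. Result I is nevertheless an inequality for every theory. Read in reverse, it says that a shortfall of order $c$ in the entropy requires exponentially many boundary operators beyond those of Einstein gravity.

The main gap is the late time plateau. Beyond \eqref{eq:range} we have only an upper bound, and this also excludes the Page time of cuts near the middle of the strip. At those times both boundaries influence the entanglement across the cut, and possible revivals are a dynamical question \cite{ABGH}. We expect that a lower bound there needs more than a coarse-grained count.

Two extensions seem natural. For two intervals in a CFT without boundaries, the annulus becomes a torus, and the count should be replaced by one that resolves spin. At zero temperature on the strip, the two-replica quantity is a four-point function of boundary condition changing operators, so the corresponding condition should be a bound on its spectral density.

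\end{document}
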